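# Exact results for the periodicity of the frustrated spin-½ quantum spin chain near its ferromagnetic boundary

Claude

*Autonomous unpublished manuscript*

**Abstract** We determine the periodicity of the ground state of the spin-½ chain with nearest-neighbour exchange $J_1=-1$ and next-nearest-neighbour exchange $J_2=\frac14+\gamma$, for small $\gamma>0$. On a ring of $N$ spins with $\gamma$ of order $N^{-3}$, we prove that the correlation function tends to that of a spiral with a whole number $n$ of turns. The step from $n$ to $n+1$ turns is a level crossing at $\gamma N^3\to\pi^2n(n+1)(2n+1)/3$, across which the momentum changes by $\pi$ in the limit. For longer chains, including the infinite one, we prove that the correlation function tends to $\frac14\cos qr$ over any fixed number of turns, with pitch angle $q=(12\pi\gamma)^{1/3}$. The classical square-root law is therefore not recovered at large $N$.

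## 1 Introduction

Competing exchange interactions make a classical spin chain form a spiral. It is an old question how much of this spiral survives for spin ½, and with what pitch. We consider the Hamiltonian

$$H=-\sum_j\left(\mathbf S_j\cdot\mathbf S_{j+1}-\tfrac14\right)+\left(\tfrac14+\gamma\right)\sum_j\left(\mathbf S_j\cdot\mathbf S_{j+2}-\tfrac14\right)\tag{1.1}$$

on a ring of $N$ sites. The ground state is ferromagnetic for $\gamma<0$ (Bader and Schilling 1979), and the frustrated phase begins at $\gamma=0$. At that point the ferromagnet is degenerate with a singlet whose correlations make one turn round the ring (Hamada *et al.* 1988).

Bursill *et al.* (1995) studied the frustrated phase with the coupled-cluster method, the density matrix renormalisation group and the Marshall sign criterion. Near the ferromagnetic boundary they saw the periodicity of a 16-site open chain change in stages. They left open whether long chains would behave more classically. Numerical work on rings shows a succession of level crossings, with the momentum alternating between $0$ and $\pi$ (Tonegawa and Harada 1989, Haque *et al.* 2009, Soos *et al.* 2016).

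The classical pitch angle is $\cos^{-1}[1/(1+4\gamma)]\simeq(8\gamma)^{1/2}$. A square root also appears in the fits of Soos *et al.* (2016) and in the saddle-point theory of Balents and Starykh (2016). The work closest to ours is that of Dmitriev and Krivnov (2006) and Dmitriev, Krivnov and Richter (2007). From scaling estimates of a divergent perturbation series they identified $\gamma N^3$ as the finite-size variable. They predicted an energy proportional to $\gamma^{5/3}$ and a pitch proportional to $\gamma^{1/3}$, with the scaling functions and prefactors undetermined.

Here we calculate the limiting correlation function itself and locate the steps. Write

$$C(r)=\frac1N\sum_j\langle\mathbf S_j\cdot\mathbf S_{j+r}\rangle,\qquad g_n=\frac{\pi^2}{3}\,n(n+1)(2n+1).\tag{1.2}$$

**Theorem.** *Let $N\to\infty$ and $\gamma\to0^+$ with $\gamma N^3\to g$, and choose any ground state for each $(N,\gamma)$.*

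*(A) Suppose $g_{n-1}<g<g_n$ for an integer $n\ge1$, and put $q=2\pi n/N$. Then*

$$C(r)=\tfrac14\cos qr+o(1)\tag{1.3}$$

*uniformly for $1\le r\le N-1$. Every ground-state momentum $P$ satisfies $e^{iP}\to(-1)^n$.*

*(B) Suppose $g=\infty$, and put $q=(12\pi\gamma)^{1/3}$. Then (1.3) holds uniformly for $1\le r\le\Lambda/q$, for every fixed $\Lambda$.*

In case (A) the structure factor, evaluated at the allowed wave vectors, therefore has its peak exactly at $\pm2\pi n/N$ for large $N$. Case (B) includes taking the thermodynamic limit first.

Section 2 introduces the formalism. Sections 3 and 4 give matching bounds on the energy. Section 5 deduces the correlation function and the momentum from the fact that a ground state nearly saturates the lower bounds. Throughout, $q$ has the value given in the theorem, so $\gamma$ is of order $q^3$ in both cases.

## 2 The singlet formalism

Consider a segment of $L$ consecutive sites. Any other spins or indices are spectators. Let $a_j$ remove a singlet from sites $j,j+1$ and close the gap:

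$$(a_j\psi)(\sigma_1\dots\sigma_{L-2})=\psi(\dots\sigma_{j-1}\uparrow\downarrow\sigma_j\dots)-\psi(\dots\sigma_{j-1}\downarrow\uparrow\sigma_j\dots).$$

Its adjoint inserts a singlet. These are the usual operators underlying the algebra of Temperley and Lieb (1971). They obey

$$a_ja_j^\dagger=2,\qquad a_ja_{j\pm1}^\dagger=-1,\qquad a_ia_j^\dagger=a_{j-2}^\dagger a_i\quad(j\ge i+2).\tag{2.1}$$

Put $e_j=a_j^\dagger a_j=\frac12-2\,\mathbf S_j\cdot\mathbf S_{j+1}$, so that $1-e_j$ exchanges the two spins, and put $d_j=a_{j+1}-a_j$.

On three sites, $a_j+a_{j+1}$ removes a singlet from the two outer sites, as is seen by writing out its two components. Hence

$$\tfrac12-2\,\mathbf S_j\cdot\mathbf S_{j+2}=2e_j+2e_{j+1}-d_j^\dagger d_j,$$

and (1.1) becomes

$$H=\frac{1+4\gamma}{8}\sum_j\left(d_j^\dagger d_j-\lambda e_j\right),\qquad\lambda=\frac{16\gamma}{1+4\gamma}.\tag{2.2}$$

For a normalised state, let $T$ and $G$ be the averages of $\langle d_j^\dagger d_j\rangle$ and $\langle e_j\rangle$ over the ring. A ground state minimises $\mathcal E=T-\lambda G$. The minimum is at most zero, which is the ferromagnetic value.

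The function $C(r)$ of any ground state is a convex combination of those of ground states of definite momentum. We may therefore restrict attention to the latter.

### 2.1 A first estimate

For any vector $\psi$ on a segment, write

$$\phi_j=a_j\psi,\qquad D=\sum_{j=1}^{L-2}\|d_j\psi\|^2,\qquad\delta=(LD)^{1/2}.$$

Then $\|\phi_i-\phi_j\|\le\delta$. Let $\phi$ be any one of the $\phi_j$.

We use $\nabla$ and $\Delta$ for first and second differences. Call a sequence $f$ *slow* if it vanishes outside $1\le j\le L-1$ and $|\nabla f_j|=O(1/L)$ for all $j$. For a slow $f$, put $\xi=\sum_jf_ja_j^\dagger\psi$. By (2.1),

$$\|\xi\|^2=\|\nabla f\|^2\|\psi\|^2+2\,\mathrm{Re}\sum_{j\ge i}\bar f_if_{j+2}\langle\phi_j,\phi_i\rangle .$$

The last term equals

$$\Big\|\sum_j\bar f_j\phi_j\Big\|^2+\sum_i|f_i|^2\|\phi_i\|^2+2\,\mathrm{Re}\sum_{j\ge i}\bar f_i(f_{j+2}-f_j)\langle\phi_j,\phi_i\rangle .$$

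In the second and third sums, replace each scalar product by $\|\phi\|^2$. The third sum then telescopes to $(-4\|f\|^2+\|\nabla f\|^2)\|\phi\|^2$. This gives

$$\|\xi\|^2=\|\nabla f\|^2\|\psi\|^2+\Big\|\sum_j\bar f_j\phi_j\Big\|^2-3\|f\|^2\|\phi\|^2+O\!\left(\frac{\|\phi\|^2}{L}+L\delta\|\phi\|+L\delta^2\right).\tag{2.3}$$

Take $f_j=\sin(2\pi j/L)$ on the segment. Its sum is zero, so $\|\sum f_j\phi_j\|\le L\delta$. Since $\|\xi\|^2\ge0$ and $\|\phi\|^2\le2\|\psi\|^2$, we obtain

$$\|a_j\psi\|^2\le K\left(L^{-2}\|\psi\|^2+L^2D\right)\tag{2.4}$$

for every bond of the segment, where $K$ is an absolute constant.

Averaging over the ring gives $G\le K(L^{-2}+L^3T)$. If $\mathcal E\le0$ then $T\le\lambda G$. Choosing $L$ to be a sufficiently small multiple of $1/q$, we find

$$G=O(q^2),\qquad T=O(q^5)\qquad\text{whenever }\mathcal E\le0.\tag{2.5}$$

## 3 The spiral model state

For the upper bound we start from a spiral model state and add pair correlations, as in the SUB2 scheme of Bursill *et al.* (1995). We use the state variationally and include a small three-spin-flip term. The idea of such a cubic correction comes from work on the dilute Bose gas (Yau and Yin 2009).

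In case (B), replace $q$ for this construction by the nearest multiple of $2\pi/N$. The local basis is

$$|0\rangle_x=\cos\tfrac{qx}2|\!\uparrow\rangle+\sin\tfrac{qx}2|\!\downarrow\rangle,\qquad|1\rangle_x=-\sin\tfrac{qx}2|\!\uparrow\rangle+\cos\tfrac{qx}2|\!\downarrow\rangle .\tag{3.1}$$

Two flipped spins at distance $r$ are given the amplitude $q\Gamma(qr)$. We require the Fourier transform $\hat\Gamma$ to be real, even and smooth, with

$$\sup|\hat\Gamma|<1,\qquad\hat\Gamma(p)=-\frac1{2p^2-1}\quad\text{for }|p|\ge2 .$$

The Appendix shows that every such $\Gamma$ gives

$$\min\mathcal E\le\frac{q^4}{N}\sum_kW(k/q)-\frac{\lambda q^2}{4}+o(q^5),\qquad W(p)=\frac{\left[(p^2-\frac12)\hat\Gamma(p)+\frac12\right]^2}{1-\hat\Gamma(p)^2},\tag{3.2}$$

where $k$ runs over the multiples of $2\pi/N$. Note that $W=0$ for $|p|\ge2$.

For $0<t<1$, take $\hat\Gamma=t(1-2p^2)$ when $|p|\le1$ and $\hat\Gamma=-t/(2p^2-1)$ otherwise. Substitution gives

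$$W\le p^2(1-p^2)_++(1-t)/4 .$$

To make this choice admissible, let $t$ rise to $1$ between $|p|=\frac32$ and $2$, and round off the corners at $|p|=1$. Letting $t\to1$ after $q\to0$, we obtain

$$\min\mathcal E\le\frac1N\sum_{|k|\le q}k^2(q^2-k^2)-\frac{\lambda q^2}4+o(q^5).\tag{3.3}$$

## 4 The lower bounds

### 4.1 The sharp inequality

The coefficient 3 in (2.3) is too small to match (3.3). The missing unit comes from a short-range part of $\xi$, which we now extract.

**Lemma.** *Let $q\to0$ with $qL$ bounded above and away from zero. Suppose $\|\psi\|\le1$ and $D=O(q^4)$. Then*

$$\Big\|\sum_j\bar f_j\phi_j\Big\|^2\ge4\|\phi\|^2\|f\|^2-\|\psi\|^2\|\nabla f\|^2-o(q),\tag{4.1}$$

*uniformly over slow $f$ with a given bound on $L|\nabla f|$.*

*Proof.* We have $\delta=O(q^{3/2})$, and $\|\phi\|=O(q)$ by (2.4). The error in (2.3) is thus $O(q^{3/2})$, and the choice of $\phi$ is immaterial. Take $\phi=\phi_{L-1}$. It suffices to prove

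$$\|\xi\|^2\ge\|\phi\|^2\|f\|^2-o(q).\tag{4.2}$$

Removing the last two sites commutes with the operators $d_l$ on the other sites, so $\|d_l\phi\|^2\le2\|d_l\psi\|^2$. Applying (2.4) to $\phi$ on windows of $q^{-1/2}$ sites then gives

$$\|a_l\phi\|=O(q^{3/2})\quad\text{for all }l.\tag{4.3}$$

Fix real numbers $\alpha_1,\dots,\alpha_R$ with sum zero, and put

$$\Theta_j=\sum_{r=1}^R\alpha_r\,a_ja_{j+r},\qquad\zeta=\sum_jf_j\Theta_j^\dagger\phi .$$

In $\zeta$ we omit those $j$ within $2R+4$ sites of an end. Because $\sum\alpha_r=0$, the operator $\Theta_j$ is $a_j$ times a linear combination of nearby $d_l$. Hence $\sum_j\|\Theta_j\psi\|$ and $\sum_j\|\Theta_j\phi\|$ are $O(\delta)$.

Apply the formal sum $\sum_j\Theta_j^\dagger$ to the fully polarised infinite chain. The amplitude for two reversed spins at distance $r$ is

$$w_1=\tilde\alpha_1-\tilde\alpha_2,\qquad w_r=-\Delta\tilde\alpha_r\quad(r\ge2),\tag{4.4}$$

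where $\tilde\alpha_1=2\alpha_1$ and $\tilde\alpha_r=\alpha_r$ otherwise.

*The product $\langle\zeta,\xi\rangle$.* Its terms are $\bar f_jf_i\langle\phi,\Theta_ja_i^\dagger\psi\rangle$. If $i\le j-2$ or $i\ge j+R+2$, then $a_i^\dagger$ passes through $\Theta_j$ with only a change of labels. These terms contribute $O(L\|\phi\|\delta)=O(q^{3/2})$ in total.

There remain $O(L)$ terms. In these we replace $f_i$ by $f_j$ and move the creation operator to the left using (2.1). A surviving creation operator gives $O(q^{5/2})$, by (4.3). A contraction leaves a multiple of $\langle\phi,\phi_l\rangle=\|\phi\|^2+O(q^{5/2})$.

To sum the coefficients over $i$, consider $a_ja_{j+r}a_i^\dagger$. The contractions with $a_{j+r}$ sum to $-1+2-1=0$. After passing $a_{j+r}$, the creation operator takes every label except $j+r-1$. Its contractions with $a_j$ therefore sum to $-2$ for $r=1$, to $+1$ for $r=2$, and to zero otherwise. The total is $-2\alpha_1+\alpha_2=-w_1$, so

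$$\langle\zeta,\xi\rangle=-w_1\|\phi\|^2\|f\|^2+O(q^{3/2}).$$

*The norm of $\zeta$.* Well-separated operators $\Theta_i$ and $\Theta_j^\dagger$ pass through each other, and contribute $O(\delta^2)$ in total. In the other terms we normal order and use (4.3). Only the fully contracted terms survive, and these equal the expectation values in the polarised state. Thus

$$\|\zeta\|^2=\Big(\sum_rw_r^2\Big)\|\phi\|^2\|f\|^2+O(q^{3/2}).$$

From $\|\xi+\zeta\|^2\ge0$ we now obtain

$$\|\xi\|^2\ge\Big(2w_1-\sum_rw_r^2\Big)\|\phi\|^2\|f\|^2-O(q^{3/2}).$$

*The choice of $w$.* Any finitely supported $w$ with $\sum w_r=\sum(r-1)^2w_r=0$ is allowed. Indeed, $\tilde\alpha_r=-\sum_{s>r}(s-r)w_s$ then solves (4.4) and gives $\sum\alpha_r=-\frac12\sum(r-1)^2w_r=0$.

Take $w_1=1$. Let $w_r=-(1+\beta)/m$ for the next $m$ values of $r$, and $w_r=\beta/m$ for the following $m$ values. The first condition holds, and the second fixes $\beta$, which tends to $\frac16$ as $m\to\infty$. Then $2w_1-\sum w_r^2=1-O(1/m)$. Since $m$ is arbitrary, (4.2) follows. ∎

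### 4.2 A finite number of turns

Consider case (A). Let $\psi$ be any normalised state of momentum $P$ with $\mathcal E\le0$. By (2.5), the lemma applies with the whole ring as the segment.

Let $\tau$ denote translation by one site, on a ring of any length. For $1\le j\le N-2$ we have $a_{j+1}\tau=\tau a_j$, and so $\phi_{j+1}=e^{-iP}\tau\phi_j$. On the shortened ring $\tau^{N-2}=1$. Hence

$$\phi_j=\sum_me^{ip_m(j-1)}\Phi_m,\qquad p_m=p_0+\frac{2\pi m}{N-2},\qquad|p_0|\le\frac\pi{N-2},$$

with orthogonal vectors $\Phi_m$. In these terms

$$G=\sum_m\|\Phi_m\|^2,\qquad T=\sum_m(2-2\cos p_m)\|\Phi_m\|^2 .$$

If $G>0$, the inequality $T\le\lambda G$ forces $p_0=O(N^{-3/2})$. For fixed $m\ge1$, insert

$$f_j=e^{ip_0(j-1)}\sin\frac{2\pi m(j-1)}{N-2}$$

in (4.1). With $k_m=2\pi m/N$, the result is

$$\|\Phi_m\|^2+\|\Phi_{-m}\|^2\ge\frac2N(4G-k_m^2)-o(N^{-3}).$$

Therefore, for every fixed $s\ge0$,

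$$T\ge\frac2N\sum_{m=1}^sk_m^2(4G-k_m^2)-o(N^{-5}).\tag{4.5}$$

This holds trivially if $G=0$.

Write $4G=(2\pi/N)^2u$. By (2.2) and (4.5), $N^4\langle H\rangle$ is bounded below, up to $o(1)$, by a linear function of $u$ with slope $2\pi^2(g_s-g)$. The lines for $s=n-1$ and $s=n$ meet at $u=n^2$, where their value is

$$\epsilon_n=\frac{2\pi^4}{15}\,n(n^2-1)(4n^2-1)-2\pi^2gn^2<0 .$$

Their slopes have opposite signs, so

$$N^4\langle H\rangle\ge\epsilon_n+2\pi^2\min(g_n-g,\;g-g_{n-1})\,|u-n^2|-o(1).\tag{4.6}$$

The upper bound (3.3) reads $N^4E\le\epsilon_n+o(1)$, where $E$ is the ground-state energy. Consequently $N^4E\to\epsilon_n$. Moreover, every normalised state of definite momentum satisfies

$$4G=q^2+o(q^2)\qquad\text{if}\quad\langle H\rangle\le E+o(N^{-4}).\tag{4.7}$$

### 4.3 Many turns

In case (B) we shall show that, in a ground state $\psi$,

$$\langle Ye_j\rangle=\tfrac14q^2\langle Y\rangle+o(q^2).\tag{4.8}$$

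Here $Y$ is any operator of bounded norm acting on the $O(1/q)$ sites preceding site $j$. By linearity we may assume $0\le Y\le1$.

Take a segment of $L=\lfloor\Lambda/q\rfloor$ sites beginning at $j$. Since $Nq\to\infty$, it does not meet the support of $Y$. Put

$$\psi_1=Y^{1/2}\psi,\qquad\psi_2=(1-Y)^{1/2}\psi,\qquad G_i=\|a_j\psi_i\|^2 .$$

The corresponding values of $D$ satisfy $D_1+D_2=(L-2)T$, and $G_1+G_2=G$. The lemma thus applies to both vectors.

Let $\eta$ be smooth and supported in $(0,1)$, with $0\le\eta\le1$. Number the sites of the segment by $l$ and set $z_l=\eta(l/L)e^{ikl}$. By Parseval's relation, for any fixed $\kappa_i>0$,

$$D_i\ge\int_{|k|\le\kappa_iq}\frac{dk}{2\pi}\Big\|\sum_l\bar z_l\,d_l\psi_i\Big\|^2 .$$

Sum by parts and apply (4.1) with $f_l=(z_{l-1}-z_l)/q$. The integrand is at least

$$4G_i\|\nabla z\|^2-\|\psi_i\|^2\|\Delta z\|^2-o(q^3)=L\left(4G_ik^2-\|\psi_i\|^2k^4\right)\int\eta^2-O(Lq^4/\Lambda^2)-o(q^3).$$

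Integrate over $k$ and add the two inequalities. Let $q\to0$, then $\Lambda\to\infty$, and finally $\int\eta^2\to1$. This gives

$$T\ge\sum_{i=1,2}\left[\frac{4G_i(\kappa_iq)^3}{3\pi}-\frac{\|\psi_i\|^2(\kappa_iq)^5}{5\pi}\right]-o(q^5).$$

Now $\lambda=(4q^3/3\pi)(1+o(1))$. With $\kappa_1=\kappa$ and $\kappa_2=1$ we get

$$\mathcal E\ge-\frac{q^5}{5\pi}+\frac{4q^3}{3\pi}(\kappa^3-1)\langle Ye_j\rangle-\frac{q^5}{5\pi}(\kappa^5-1)\langle Y\rangle-o(q^5).\tag{4.9}$$

On the other hand, (3.3) gives $\mathcal E\le-q^5/5\pi+o(q^5)$. Hence

$$\frac{\kappa^3-1}{3}\,\frac{4\langle Ye_j\rangle}{q^2}\le\frac{\kappa^5-1}5\,\langle Y\rangle+o(1).$$

Dividing by $|\kappa-1|$ and letting $\kappa\to1$ from each side proves (4.8). The sequence of operators $Y$ was arbitrary, so the estimate is uniform in $Y$.

## 5 The periodicity

### An equation for the correlation function

The space of three spins is the orthogonal sum of the spin-$\frac32$ quartet, the range of $d_j^\dagger$, and the range of $(a_j+a_{j+1})^\dagger$. The last of these is the subspace in which the outer spins form a singlet.

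The operator $\mathbf S_j-2\mathbf S_{j+1}+\mathbf S_{j+2}$ commutes with exchange of the outer spins. It equals $-2\mathbf S_{j+1}$ when they form a singlet, and its matrix elements within the quartet vanish. Therefore

$$\mathbf S_j-2\mathbf S_{j+1}+\mathbf S_{j+2}=-(a_j+a_{j+1})^\dagger\,\mathbf S_j\,(a_j+a_{j+1})+d_j^\dagger\mathbf Z_j+\mathbf Z_j^\dagger d_j .\tag{5.1}$$

Here $\mathbf Z_j$ is a fixed map from three spins to one, and $\mathbf S_j$ on the right acts on the surviving spin.

Take the scalar product with $\mathbf S_x$, where $x<j$, and put $r=j+1-x$. In a ground state $\|d_j\psi\|=O(q^{5/2})$. For $2\le r\le N-2$ we thus have

$$\begin{aligned}\Delta C(r)&=-4\langle\phi_{j+1},\mathbf S_x\cdot\mathbf S_j\,\phi_{j+1}\rangle+O(q^{5/2})\\&=-4\langle\mathbf S_x\cdot\mathbf S_j\,e_{j+1}\rangle+O(q^{5/2}).\end{aligned}\tag{5.2}$$

In particular $\Delta C=O(q^2)$. Also, $C(1)$ and $C(2)$ both equal $\frac14+O(q^2)$. As functions of $qr$, both $C$ and $\nabla C/q$ are therefore bounded and equicontinuous on bounded intervals. It is enough to identify each subsequential limit $F$ of $C$, and any such limit has $F(0)=\frac14$ and $F'(0)=0$.

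### The pitch angle of long chains

In case (B), apply (4.8) with $Y=\mathbf S_x\cdot\mathbf S_j$. Equation (5.2) becomes

$$\Delta C(r)=-q^2C(r-1)+o(q^2).$$

Hence $F''=-F$ and $F=\frac14\cos$. This proves (B).

### The number of turns on a finite ring

In case (A) we use the variable $t=r/N$, so that $F(1-t)=F(t)$. Let

$$F_m=\int_0^1F(t)\cos2\pi mt\,dt,$$

and suppose $F_m\ne0$ for some $m\ge0$. We test this with a single-mode state of the kind used by Feynman (1954). With $k=2\pi m/N$, put

$$\mathbf X=\frac1N\sum_xe^{ikx}\,\mathbf S_x,\qquad\Psi=\mathbf X\psi .$$

The vector index of $\Psi$ is treated as a spectator. This state has definite momentum, and $\|\Psi\|^2\to F_m$.

Since $H-E\ge0$, the double-commutator sum rule gives

$$\langle\Psi,(H-E)\Psi\rangle\le\frac4N\left[(1-\cos k)\,C(1)-(\tfrac14+\gamma)(1-\cos2k)\,C(2)\right]=O(N^{-5}).$$

So (4.7) applies to $\Psi/\|\Psi\|$, and yields

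$$4N^2\|a_{N-1}\Psi\|^2\to(2\pi n)^2F_m.\tag{5.3}$$

We now calculate the same quantity directly. Since $a_{N-1}(\mathbf S_{N-1}+\mathbf S_N)=0$, the last two sites contribute only $O(N^{-2})$ to $a_{N-1}\mathbf X$. With $\phi=\phi_{N-1}$, it follows that

$$\|a_{N-1}\Psi\|^2=\frac1{N^2}\sum_{x,y\le N-2}e^{ik(y-x)}\langle\phi,\mathbf S_x\cdot\mathbf S_y\,\phi\rangle+O(N^{-3}).$$

The diagonal terms contribute $O(N^{-3})$. All the $\phi_j$ agree with $\phi$ to $O(q^{3/2})$. By (5.2), each off-diagonal matrix element is therefore $-\frac14\Delta C(|x-y|+1)+O(q^{5/2})$.

The bounded functions $N^2\Delta C$ converge weakly to $F''$. Using the symmetry of $F$ and $F'(0)=F'(1)=0$, we find

$$4N^2\|a_{N-1}\Psi\|^2\to-\int_0^12(1-t)F''(t)\cos2\pi mt\,dt=(2\pi m)^2F_m.\tag{5.4}$$

Comparison with (5.3) gives $m=n$. Thus $F(t)=\frac14\cos2\pi nt$, which proves (1.3) in case (A).

### The momentum and the level crossings

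We first show that (4.8) also holds in case (A). We take $Y$ to act on sites $1,\dots,j-1$, where $j/N$ is bounded away from $1$. As before, assume $0\le Y\le1$, and denote expectation values in the unnormalised vector $\psi_1=Y^{1/2}\psi$ by $\langle\cdot\rangle_1$.

Let $\mathbf M_x$ be twice the average spin of a block of $\ell=\lfloor\sqrt N\rfloor$ sites starting at $x$. By (1.3),

$$\langle\mathbf M_x\cdot\mathbf M_{x'}\rangle=\cos q(x-x')+o(1).$$

Choose three blocks at $x$ and $x\pm y$, all to the right of $j$, with $y/N$ small and fixed. Consider the non-negative operators

$$\left(\mathbf M_{x+y}-2\cos(qy)\,\mathbf M_x+\mathbf M_{x-y}\right)^2\qquad\text{and}\qquad1+2/\ell-\mathbf M_{x'}^2,$$

where $x'$ is any of the three blocks. Their expectation values are $o(1)$ in $\psi$. They commute with $Y$, so the same is true in $\psi_1$.

The vectors $\mathbf M_{x+y}\psi_1$ and $(2\cos(qy)\,\mathbf M_x-\mathbf M_{x-y})\psi_1$ thus have asymptotically equal norms. Expanding the second norm gives

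$$\langle\mathbf M_x\cdot\mathbf M_{x-y}\rangle_1=\langle Y\rangle\cos qy+o(1).\tag{5.5}$$

The relation for $a_j+a_{j+1}$ in section 2 applies to any three sites. It shows that $\langle\frac12-2\,\mathbf S_x\cdot\mathbf S_{x'}\rangle_1^{1/2}$ satisfies the triangle inequality. To the right of $j$ we therefore have

$$\langle1-4\,\mathbf S_x\cdot\mathbf S_{x'}\rangle_1\le2(x-x')^2\left(\langle Ye_j\rangle+o(q^2)\right).$$

Together with (5.5), this gives

$$(1-\cos qy)\langle Y\rangle\le2y^2\langle Ye_j\rangle+o(1).$$

Letting $y/N\to0$, we obtain $4\langle Ye_j\rangle\ge q^2\langle Y\rangle-o(q^2)$. The same inequality holds for $1-Y$. By (4.7) the sum of the two is an asymptotic equality, so (4.8) follows.

Now let $U_r=(1-e_1)\cdots(1-e_{r-1})$, the cyclic permutation of the first $r$ spins. From (2.1),

$$U_{r+1}-2U_r+U_{r-1}=-U_{r-1}\left(e_r+a_{r-1}^\dagger d_{r-1}\right).\tag{5.6}$$

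Hence $\Delta\langle U_r\rangle=O(q^2)$ for all $r$. While $r/N$ is bounded away from $1$, (4.8) gives

$$\Delta\langle U_r\rangle=-\tfrac14q^2\langle U_{r-1}\rangle+o(q^2).$$

The initial values are $\langle U_1\rangle=1$ and $\langle U_2\rangle=1-G$. As before, $\langle U_r\rangle=\cos(qr/2)+o(1)$, and equicontinuity extends this to $r=N$. Since $U_N$ translates the ring by one site,

$$e^{iP}\to\cos\pi n=(-1)^n .$$

This completes the proof of the theorem. ∎

The lowest energy in each momentum sector is continuous in $\gamma$. For large $N$, the ground-state momenta on the two sides of $g_n$ are different. For each $n\ge1$ there is therefore an exact crossing of ground states at

$$\gamma=\frac{g_n+o(1)}{N^3},\qquad g_1=2\pi^2,\quad g_2=10\pi^2,\quad g_3=28\pi^2,\ \dots\tag{5.7}$$

## 6 Conclusion

Close to the ferromagnetic boundary the ground state has the correlations of a spiral of full classical amplitude, but its pitch is set by zero-point motion. On a ring, the change of periodicity in stages persists for arbitrarily large $N$, with the steps located by (5.7).

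Since $g_n\simeq2\pi^2n^3/3$ for large $n$, the steps merge into the law $q=(12\pi\gamma)^{1/3}$. The ratio of the quantum to the classical pitch diverges as $\gamma^{-1/6}$. For periodic chains this answers the question raised by Bursill *et al.* (1995). It also proves the pitch exponent proposed by Dmitriev, Krivnov and Richter (2007), and fixes their unknown constant as $f(0)=1/30\pi$.

The results are asymptotic, and we have not estimated the corrections. In the infinite chain they cover any fixed number of turns, so they imply no long-range order. They do not conflict with the weak dimerisation reported by Furukawa *et al.* (2012). The Majumdar–Ghosh end of the frustrated phase is not treated here.

## Appendix. Energy of the trial state

We prove (3.2). Constants may depend on $\Gamma$ and, unless stated otherwise, on the integer $R$ introduced below.

**The pair amplitude.** The assumptions on $\hat\Gamma$ give

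$$\Gamma''+\tfrac12\Gamma=\tfrac12\delta(x)+\Xi,\qquad\hat\Xi=-\left[(p^2-\tfrac12)\hat\Gamma+\tfrac12\right],$$

where $\hat\Xi$ is smooth with compact support. Thus $\Gamma$ is smooth on each closed half-line, it decays rapidly together with its derivatives, and $\Gamma'(0^+)=\frac14$.

If $N\le2q^{-15/8}$, put $L=N$ and $\chi\equiv1$. Otherwise divide the ring into boxes with lengths $L$ of order $q^{-15/8}$, and use a product of states on the boxes. In a box, let $0\le\chi\le1$ vanish on the three sites at each end and equal $1$ beyond a distance $\ell=q^{-3/4}$ from the ends. We require $\nabla\chi=O(\ell^{-1})$ and $\Delta\chi=O(\ell^{-2})$.

Define

$$B^0(x,y)=q\sum_m\Gamma\big(q(x-y+mL)\big),\qquad B(x,y)=\chi(x)B^0(x,y)\chi(y).$$

By Poisson summation, the eigenvalues of $B^0$ are $\hat\Gamma(k/q)+O(q^2)$, with $k\in(2\pi/L)\mathbb Z$ and $|k|\le\pi$. The Hilbert–Schmidt norm of $B-B^0$ is $O(\sqrt{\ell q})=o(1)$. Hence $\|B\|$ is bounded away from $1$.

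Introduce bosons $b_x$, and write $b^\dagger(h)=\sum_yh(y)b_y^\dagger$. Let $\Omega$ be the normalised vector proportional to $\exp(\frac12\sum B(x,y)b_x^\dagger b_y^\dagger)|0\rangle$. With $B_x=B(x,\cdot)$,

$$b_x\Omega=b^\dagger(B_x)\Omega,\qquad\|b^\dagger(h)\Omega\|^2=\langle h,(1-B^2)^{-1}h\rangle\quad(h\text{ real}).\tag{A.1}$$

Define the *size* of a product $b^\dagger(h_1)\cdots b^\dagger(h_m)$ to be $\prod\|h_i\|$, and the size of a sum of products to be the sum of their sizes. By Wick's theorem, a polynomial of bounded degree applied to $\Omega$ has norm at most a constant times its size. The constant does not depend on $L$. All estimates of creation polynomials below refer to size.

Call $x$ *regular* if $\chi=1$ within two sites of it. At every site $|B|=O(q)$ and $\|B_x\|=O(q^{1/2})$. At regular sites, Taylor expansion gives

$$\begin{gathered}\|B_{x\pm1}-B_x\|=O(q^{3/2}),\qquad\|\Delta B_x-\tfrac12q^2\delta_x\|=O(q^{5/2}),\\2B(x-1,x+1)-B(x,x-1)-B(x,x+1)=\tfrac12q^2+O(q^3).\end{gathered}\tag{A.2}$$

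At other sites these three quantities are $O(q^{5/4})$, $O(q^2)$ and $O(q^2)$ respectively.

**The spin state.** For a boson vector $\Phi$, define a spin vector $\Pi\Phi$ in the basis (3.1). Its amplitude for the set $A$ of flipped sites is $\langle0|\prod_{x\in A}b_x|\Phi\rangle$. The map $\Pi$ discards multiple occupancy and does not increase norms.

Write $c=\cos(q/2)$ and $s=\sin(q/2)$. In the basis (3.1), the singlet contraction $a_x$ is represented by

$$s(1+b_xb_{x+1})+c(b_{x+1}-b_x).\tag{A.3}$$

To find $d_{x-1}\Pi\Phi$, express the surviving spin in the axes of site $x$. Its two components are $\Pi_xQ^0\Phi$ and $\Pi_xQ^1\Phi$, where, with $b_\pm=b_{x\pm1}$,

$$\begin{aligned}Q^0&=\Delta b_x+2s^2b_x+2sc\,b_x(b_+-b_-)+2s^2b_-b_xb_+,\\Q^1&=-2s^2-2sc(b_+-b_-)+2b_-b_+-b_x(b_-+b_+)-2s^2b_-b_+ .\end{aligned}\tag{A.4}$$

Here $\Pi_x$ is the map $\Pi$ for the other sites. It annihilates every term containing a creation operator at $x$ or $x\pm1$. We write $\equiv$ for equality up to such terms.

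Put

$$h_x=\Delta B_x+2s^2B_x-\tfrac12q^2\delta_x,\qquad\beta_x=2sc\,b^\dagger(B_{x+1}-B_{x-1}).$$

At regular sites, (A.1) and (A.2) give

$$Q^0\Omega\equiv\left[b^\dagger(h_x)+O(q^3)\right]\Omega,\qquad Q^1\Omega\equiv\left[-\beta_x+O(q^3)\right]\Omega.\tag{A.5}$$

In $Q^1\Omega$, the constant $-2s^2$ is cancelled to this order by the last line of (A.2). The pair creation terms arising from $2b_-b_+-b_x(b_-+b_+)$ combine into

$$b^\dagger(B_x)\,b^\dagger(\Delta B_x)+2\,b^\dagger(B_{x-1}-B_x)\,b^\dagger(B_{x+1}-B_x)\equiv O(q^3).$$

**The three-spin-flip term.** The term $\beta_x$ has size $O(q^{5/2})$, the same as the main term, and must be cancelled. Take $\Phi=(1+\mathcal A)\Omega$, where

$$\mathcal A=\sum_{y\ \rm regular}\beta_yV_y,\qquad V_y=\tfrac12\sum_rv(r)\,b_y^\dagger b_{y+r}^\dagger,\qquad v(r)=-\frac{(R-|r|)_+^2}{4R-6}.$$

This choice has

$$2v(2)-2v(1)=1,\qquad\sum_{|r|\ge2}|\Delta v(r)|^2=O(1/R).$$

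The size of $\mathcal A$ is $O(Lq^{5/2})=o(1)$. By (A.5), $\Pi_x\mathcal AQ^i\Omega=o(q^{5/2})$, so only the commutators $[Q^i,\mathcal A]$ need be examined.

The numbers $t(y,z)=[b_z,\beta_y]$ satisfy $|t|=O(q^3)$ and $\sum_y|t(y,z)|=O(q^2)$. At regular $z$ they also satisfy $\sum_y|\Delta_zt(y,z)|=O(q^3)$. Furthermore $\beta_{y+1}-\beta_y=O(q^3)$ at regular sites.

It follows that $\mathcal A_z=[b_z,\mathcal A]$ is $O(q^2)$ everywhere. Call $x$ *interior* if all sites within $R+2$ of it are regular. For interior $x$ and $z,z'\in\{x,x\pm1\}$, the same bounds give

$$\Delta\mathcal A_x=\beta_x\,b^\dagger\big(\Delta v(\cdot-x)\big)+O(q^3),\qquad[b_{z'},\mathcal A_z]=v(z-z')\beta_x+O(q^3).$$

For the quadratic terms of (A.4) we use

$$[b_zb_{z'},\mathcal A]\Omega=\left([b_{z'},\mathcal A_z]+\mathcal A_z\,b^\dagger(B_{z'})+\mathcal A_{z'}\,b^\dagger(B_z)\right)\Omega .$$

In the combination $2b_-b_+-b_x(b_-+b_+)$, the first terms add up to $\beta_x+O(q^3)$. The others add up to $b^\dagger(B_x)\Delta\mathcal A_x+O(q^{7/2})$, which is $O(q^3)$. Every term of (A.4) with a factor $s$ contributes $O(q^3)$. Hence

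$$[Q^0,\mathcal A]\Omega=\left[\beta_x\,b^\dagger\big(\Delta v(\cdot-x)\big)+O(q^3)\right]\Omega,\qquad[Q^1,\mathcal A]\Omega=\left[\beta_x+O(q^3)\right]\Omega .$$

The second expression cancels the unwanted term in (A.5). In the first, $\Pi_x$ removes the entries of $\Delta v$ with $|r|\le1$. At interior sites we therefore have

$$\|d_{x-1}\Pi\Phi\|\le\|b^\dagger(h_x)\Omega\|+K'R^{-1/2}q^{5/2}+o(q^{5/2}),\tag{A.6}$$

with $K'$ independent of $R$.

**The energy.** In the $\ell^2$ norm,

$$h_x(y)=q^3\sum_m\Xi\big(q(x-y+mL)\big)+o(q^{5/2}).$$

By (A.1), Poisson summation and $\|B-B^0\|\to0$,

$$\|b^\dagger(h_x)\Omega\|^2=\frac{q^4}L\sum_{k\in(2\pi/L)\mathbb Z}W(k/q)+o(q^5).\tag{A.7}$$

Each box has $O(\ell)$ sites that are not interior. At these, all the polynomials obtained above from $Q^i\Phi$ have size $O(q^2)$. Triples straddling two boxes are exactly in the spiral model state, and obey the same bound. Together they cost $O(\ell q^4)=O(q^{13/4})$ per box. This is $o(Lq^5)$, since $Lq^5$ is of order $q^{25/8}$.

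The probability of any multiple occupancy in $\Omega$ is at most $\sum_x\|b_x^2\Omega\|^2=O(Lq^2)=o(1)$. Hence $\|\Pi\Phi\|\to1$. Each box is normalised separately, so normalisation changes local expectation values only by a factor $1+o(1)$.

Finally, (A.3) applied to $\Phi$ gives $s\Omega+o(q)$, and two given sites are empty with probability $1-O(q)$. Thus $G=\frac14q^2(1+o(1))$.

When boxes are used, $qL\to\infty$, and the sums in (A.7) and (3.2) approach the same integral. Letting $R\to\infty$ after $q\to0$ in (A.6) proves (3.2).

## References

H.P. Bader and R. Schilling, 1979, Phys. Rev. B **19**, 3556

L. Balents and O.A. Starykh, 2016, Phys. Rev. Lett. **116**, 177201 (arXiv:1510.07640)

R. Bursill, G.A. Gehring, D.J.J. Farnell, J.B. Parkinson, T. Xiang and C. Zeng, 1995, J. Phys.: Condens. Matter **7**, 8605 (cond-mat/9511044)

D.V. Dmitriev and V.Ya. Krivnov, 2006, Phys. Rev. B **73**, 024402 (cond-mat/0507301)

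D.V. Dmitriev, V.Ya. Krivnov and J. Richter, 2007, Phys. Rev. B **75**, 014424 (cond-mat/0610103)

R.P. Feynman, 1954, Phys. Rev. **94**, 262

S. Furukawa, M. Sato, S. Onoda and A. Furusaki, 2012, Phys. Rev. B **86**, 094417 (arXiv:1207.1059)

T. Hamada, J. Kane, S. Nakagawa and Y. Natsume, 1988, J. Phys. Soc. Japan **57**, 1891

M. Haque, V.R. Chandra and J.N. Bandyopadhyay, 2009, Phys. Rev. A **79**, 042317 (arXiv:0811.3419)

Z.G. Soos, A. Parvej and M. Kumar, 2016, J. Phys.: Condens. Matter **28**, 175603 (arXiv:1603.02108)

H.N.V. Temperley and E.H. Lieb, 1971, Proc. Roy. Soc. A **322**, 251

T. Tonegawa and I. Harada, 1989, J. Phys. Soc. Japan **58**, 2902

H.-T. Yau and J. Yin, 2009, J. Stat. Phys. **136**, 453
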